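\documentclass[12pt]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Smooth subvarieties of ind-varieties of generalized flags]{Smooth subvarieties of finite codimension in ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

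\begin{abstract}
We consider an arbitrary ind-variety of generalized flags $\mathbf{G}/\mathbf{P}$, where $\mathbf{G}$ is $SL(\infty)$, $SO(\infty)$ or $Sp(\infty)$. We prove that every smooth ind-subvariety of finite codimension $c$ in $\mathbf{G}/\mathbf{P}$ is obtained by taking successive zero schemes of sections of irreducible homogeneous vector bundles whose ranks add up to $c$. For $\mathbb{P}^\infty$ this is the Babylonian tower theorem of Barth, Van de Ven and Tyurin. In contrast with that case, $\mathbf{G}/\mathbf{P}$ need not contain a projective plane, and the subvariety may have infinitely many degrees, growing arbitrarily fast.

We also prove the same statement for smooth subvarieties of bounded codimension and bounded Schubert coefficients in all finite-dimensional flag varieties $G/P$ of sufficiently large rank. This extends the bounded-degree case of Hartshorne's conjecture from projective spaces to all flag varieties of simple groups.
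\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture \cite{H} predicts that a smooth subvariety of small codimension in a projective space is a complete intersection. Its counterpart at infinity is known as the Babylonian tower theorem \cite{BV1,B,T}: every smooth ind-subvariety of finite codimension in $\mathbb{P}^\infty$ is a complete intersection. The space $\mathbb{P}^\infty$ is the simplest of the ind-varieties of generalized flags $\mathbf{G}/\mathbf{P}$ of Dimitrov and Penkov \cite{DP}. Fresse and Penkov \cite{FP} have constructed the Schubert decompositions of these ind-varieties and have studied which closures of Schubert cells are smooth.

The purpose of this paper is to describe all smooth ind-subvarieties $\mathbf{Y}\subset\mathbf{G}/\mathbf{P}$ of finite codimension, for every splitting parabolic subgroup $\mathbf{P}$ of a classical ind-group. Such a $\mathbf{Y}$ need not be a complete intersection, even if it is a Schubert ind-variety. We show that it is always an {\em iterated zero scheme}: one takes the zero scheme of a section of an irreducible homogeneous bundle, then the zero scheme of a section of a second such bundle restricted to the first zero scheme, and so on, the sum of the ranks being the codimension of $\mathbf{Y}$. In particular, in an ind-variety of maximal generalized flags $\mathbf{Y}$ is reached by a chain of hypersurfaces. In an ind-grassmannian of $SL(\infty)$ it is the zero scheme of one section of a completely reducible homogeneous bundle. The method also gives a finite-dimensional theorem, which is uniform over all parabolic subgroups of all simple groups of large rank.

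The proofs known for $\mathbb{P}^\infty$ use its large families of lines and linear subspaces, or a polynomial ring in which all relevant degrees are bounded. An ind-variety of maximal generalized flags contains no projective plane, and its Picard group is uncountable. We use Schubert classes instead. A nonzero effective class of small degree never lies in the ideal generated by a few simple roots (Lemma \ref{lemma-ideal}). Together with a bound on orders of contact, this forces $\mathbf{Y}$ to contain flag varieties of arbitrarily large Levi subgroups, on which its normal bundle is homogeneous. The Bott--Borel--Weil theorem then shows that suitable conormal vectors along these subvarieties extend to equations of $\mathbf{Y}$.

For projective spaces, the tower theorem was extended to local complete intersections by Flenner \cite{Fl}, see also \cite{C}. The bounded-degree case of Hartshorne's conjecture is proved in \cite{H,B}, with later proofs and improvements in \cite{BEL,ESS}. Barth and Van de Ven \cite{BV2} studied codimension two in grassmannians. For other homogeneous spaces there are theorems of Lefschetz type (see \cite{Pe} and its references), and tower theorems for vector bundles on ind-varieties which are covered by infinite-dimensional projective spaces \cite{Sa,DoP,PT}. We know of no earlier description of the equations of smooth subvarieties of arbitrary finite codimension, even in ind-grassmannians. Several ideas are borrowed from this literature. Passing to a most degenerate member of a family goes back to \cite{BV1,T,Sa}. The fact that a degeneracy locus of bounded codimension cannot be avoided is used in \cite{C}, and ultrafilters are applied to Hartshorne's conjecture in \cite{ESS}. Our contact bound is modelled on the Nullstellensatz of Ein and Lazarsfeld \cite{EL}.

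\section{Preliminaries}

The ground field $\mathbb{K}$ is algebraically closed of characteristic zero. Chow groups have rational coefficients. The codimension of a nonempty closed subset is the least codimension of its irreducible components. Throughout, $c$ is a positive integer.

\subsection{Ind-varieties of generalized flags}

We follow \cite{DP,FP}. Let $V$ be a vector space with a countable basis $E$, exhausted by finite subsets $E_1\subset E_2\subset\cdots$. In the orthogonal and symplectic cases $V$ carries a nondegenerate form, and $E$ carries an involution $i_E$ with at most one fixed point, such that $e,e'\in E$ pair nontrivially exactly when $e'=i_E(e)$. The sets $E_n$ are then $i_E$-stable and contain the fixed point, if there is one. Let $G_n$ be the group $SL$, $Spin$ or $Sp$ of the space $\langle E_n\rangle$, and let $\mathbf{G}=\bigcup G_n$. Using spin groups does not change the flag varieties, and it makes all line bundles on them homogeneous.

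A generalized flag $\cF$ compatible with $E$ is given by a surjection $\tau:E\to A$ onto a totally ordered set. It consists of the subspaces $\langle e:\tau(e)\prec a\rangle$ and $\langle e:\tau(e)\preceq a\rangle$ for $a\in A$. In the presence of a form we require that $i_E$ induce an order-reversing involution of $A$. We call the fibres of $\tau$ the {\em blocks} of $\cF$. The generalized flag is {\em maximal} if all blocks are singletons, and it is a {\em flag} if $A$ is isomorphic to a subset of $(\mathbb{Z},\leq)$. Let $\mathbf{P}\subset\mathbf{G}$ be the stabilizer of $\cF$ and let $P_n=\mathbf{P}\cap G_n$. The corresponding {\em ind-variety of generalized flags} is
\[\mathbf{X}=\mathbf{G}/\mathbf{P}=\bigcup_n X_n,\qquad X_n=G_n/P_n.\]
A {\em homogeneous bundle} on $\mathbf{X}$ is the vector bundle associated with a finite-dimensional $\mathbf{P}$-module. It is {\em irreducible} if the module is simple.

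\subsection{Smooth ind-subvarieties of finite codimension}

A {\em closed ind-subscheme} $\mathbf{Y}\subset\mathbf{X}$ is a sequence of closed subschemes $Y_n\subset X_n$ such that $Y_n=Y_{n+1}\cap X_n$ as schemes. A section of a vector bundle over $\mathbf{Y}$ is a compatible sequence of sections over the $Y_n$.

\begin{definition}
\label{definition-smooth}
A nonempty closed ind-subscheme $\mathbf{Y}\subset\mathbf{X}$ is a {\em smooth ind-subvariety of codimension $c$} if, for every point $y\in\mathbf{Y}$, the scheme $Y_N$ is smooth of codimension $c$ in $X_N$ at $y$ for all sufficiently large $N$.
\end{definition}

\begin{remark}
\label{remark-smooth}
{\rm (a)} The definition does not depend on the exhaustion of $E$. It includes the classical towers, in which every $Y_n$ is smooth of codimension $c$, and it implies smoothness in the sense of \cite[Sections 2.1 and 6.1]{FP}. \\
{\rm (b)} Every $Y_n$ is locally defined by $c$ equations. Hence, if $Y_N$ is smooth of codimension $c$ at $y$, so is $Y_{N'}$ for all $N'\geq N$. Since $Y_n$ is noetherian, $Y_N$ is smooth of codimension $c$ along the whole of $Y_n$ for $N\gg n$.
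\end{remark}

\subsection{Review of finite-dimensional flag varieties}
\label{section-review}

Let $G$ be a simply connected semisimple group with maximal torus $H$, Borel subgroup $B\supset H$, and Weyl group $W$. We identify the set $\Delta$ of simple roots with the set of nodes of the Dynkin diagram, and write $\varpi_\alpha$ for the fundamental weights. Put $\cB=G/B$. For a weight $\mu$ let $\cL_\mu=G\times_B\mathbb{K}_{-\mu}$. We also write $\mu$ for $c_1(\cL_\mu)\in A^1(\cB)$.

The Schubert classes $\sigma_w\in A^{\ell(w)}(\cB)$ form the basis dual to the classes of the Schubert varieties $S_w=\overline{BwB}/B$. A class is effective if and only if its coefficients in this basis are nonnegative. By Kleiman's transversality theorem, products and pull-backs of effective classes are effective. We refer to \cite{BGG,Br} for these facts, for Chevalley's formula, and for the divided difference operators $\partial_\alpha$. The {\em support} of $w$ is the set of nodes which occur in its reduced words.

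For $J\subset\Delta$ let $P_J\supset B$ be the parabolic subgroup whose Levi factor has simple roots $J$, and let $M_J$ be the derived group of this Levi factor. A {\em $J$-fibre} is a fibre of $\pi_J:\cB\to G/P_J$. It is a translate of $T_J:=P_J/B$, the flag variety of $M_J$, and we identify it with $T_J$ by a translation. The restriction of $\sigma_w$ to $T_J$ is the Schubert class of $w$ if the support of $w$ lies in $J$, and is zero otherwise. We use three further standard facts.

\begin{itemize}
\item[(F1)] An $M_J$-equivariant vector bundle on $T_J$ has an equivariant filtration with quotients $\cL_{\mu_i}$. We call the $\mu_i\in\mathbb{Z}^J$ its {\em weights}.
\item[(F2)] If $\alpha\in J$ and $\langle\mu,\alpha^\vee\rangle<0$, then $H^q(T_J,\cL_\mu)\cong H^{q-1}(T_J,\cL_{s_\alpha\cdot\mu})$ for all $q$, where $s_\alpha\cdot\mu=s_\alpha(\mu)-\alpha$ (see \cite{D}).
\item[(F3)] A vector bundle on $\cB$ which is trivial on all $\{\alpha\}$-fibres, for all $\alpha\in\Delta$, is trivial. (Its pull-back to a Bott--Samelson resolution of $\cB$ is trivial, because this resolution is a tower of $\mathbb{P}^1$-bundles with sections.)
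\end{itemize}

\section{Equations of smooth subvarieties}
\label{section-results}

This section contains the statements of the results and some examples. The proofs occupy Sections \ref{section-tools} and \ref{section-proofs}.

\begin{definition}
Let $X$ be a flag variety $G/P$ or an ind-variety of generalized flags. A closed (ind-)subscheme $Y\subset X$ is an {\em iterated zero scheme of rank $c$} if there are a chain
\[X=Y^{(0)}\supset Y^{(1)}\supset\cdots\supset Y^{(l)}=Y\]
and irreducible homogeneous bundles $\cV_1,\ldots,\cV_l$ on $X$, with $\sum\mathrm{rk}\,\cV_i=c$, such that each $Y^{(i)}$ is the zero scheme of a section of $\cV_i$ over $Y^{(i-1)}$. We regard $X$ itself as an iterated zero scheme of rank $0$.
\end{definition}

\subsection{Subvarieties of ind-varieties of generalized flags}

\begin{theorem}
\label{theorem-1}
Let $\mathbf{X}=\mathbf{G}/\mathbf{P}$ be any ind-variety of generalized flags, and let $\mathbf{Y}\subset\mathbf{X}$ be a smooth ind-subvariety of codimension $c$. \\
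{\rm (a)} There is a flag, with stabilizer $\mathbf{P}'\supset\mathbf{P}$, such that $\mathbf{Y}$ is the inverse image of a smooth ind-subvariety of codimension $c$ in $\mathbf{G}/\mathbf{P}'$. \\
{\rm (b)} $\mathbf{Y}$ is an iterated zero scheme of rank $c$.
\end{theorem}

In particular the normal bundle of $\mathbf{Y}$ has a filtration whose quotients are restrictions of irreducible homogeneous bundles. In many cases the iteration is unnecessary.

\begin{corollary}
\label{corollary-1}
Let $\mathbf{G}=SL(\infty)$ and assume that no two consecutive blocks of $\cF$ are both finite. Then every smooth ind-subvariety $\mathbf{Y}\subset\mathbf{X}$ of codimension $c$ is the zero scheme of a section of a direct sum of irreducible homogeneous bundles, of total rank $c$. If moreover all finite blocks are singletons, then $\mathbf{Y}$ is a complete intersection of $c$ hypersurfaces.
\end{corollary}

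\begin{example}[Ind-grassmannians]
In the ind-grassmannian $\mathbf{Gr}(\infty)$ of subspaces of infinite dimension and codimension, every smooth ind-subvariety of finite codimension is a complete intersection. In the ind-grassmannian $\mathbf{Gr}(k)$ of $k$-dimensional subspaces, it is the zero scheme of a section of a direct sum of Schur functors of the dual tautological bundle. Hence it is a complete intersection if $c<k$, and also if $k=1$, which is the classical case.
\end{example}

\begin{example}[Maximal generalized flags]
If $\cF$ is maximal, all the $\cV_i$ are line bundles, so each $\mathbf{Y}^{(i)}$ is defined by one equation in $\mathbf{Y}^{(i-1)}$. Let $\mathbf{G}=SL(\infty)$. If $A\cong\mathbb{Q}$, then $\mathbf{Y}$ is a complete intersection by Corollary \ref{corollary-1}.

Now let $A=\mathbb{N}$, so that the points of $\mathbf{X}$ are flags $F_1\subset F_2\subset\cdots$ with $\dim F_i=i$. For a coordinate linear form $\phi$, the condition $F_2\subset\ker\phi$ defines a smooth Schubert ind-variety of codimension $2$. It is not a complete intersection: by Chevalley's formula its class is not a product of two effective divisor classes. It is cut out first by the section $\phi$ of $F_1^*$, and then by a section of $(F_2/F_1)^*$ which exists only on the first zero scheme.
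\end{example}

\subsection{Subvarieties of finite-dimensional flag varieties}

\begin{theorem}
\label{theorem-2}
For all positive integers $c,k$ there is an integer $\ell(c,k)$ with the following property. Let $G$ be a simply connected simple group of rank at least $\ell(c,k)$, let $P\subset G$ be any parabolic subgroup, and let $Y\subset G/P$ be a smooth closed subvariety of pure codimension $c$. If all coefficients of $[Y]$ in the basis of Schubert classes are at most $k$, then $Y$ is an iterated zero scheme of rank $c$.
\end{theorem}

\begin{remark}
{\rm (a)} The number of Schubert classes occurring in $[Y]$ is not assumed to be bounded. For projective spaces Theorem \ref{theorem-2} amounts to \cite[Theorem 3.3]{H}. Our proof gives no explicit value of $\ell(c,k)$, and we do not prove that it can be chosen independently of $k$. \\
{\rm (b)} Theorem \ref{theorem-1} does not follow from Theorem \ref{theorem-2}, since the Schubert coefficients of the $Y_n$ need not be bounded.
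\end{remark}

\section{Subvarieties of small codimension in $G/B$}
\label{section-tools}

In this section $G$ is finite dimensional and the notation is that of Section \ref{section-review}. For $J\subset\Delta$, we write $J^+$ for the set of nodes which lie in $J$ or are adjacent to $J$.

\subsection{Three properties of Schubert classes}

The first lemma is known, with sharp bounds \cite{MOS,HLL}. We include a short proof.

\begin{lemma}
\label{lemma-product}
Assume that every connected component of $\Delta$ has at least $2d$ nodes. Then the product of two nonzero effective classes whose degrees add up to at most $d$ is nonzero. In particular, two nonempty closed subsets of $\cB$ whose codimensions add up to at most $d$ intersect.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. We have $\sigma_v\sigma_w\neq0$ if and only if $v\leq w_0w$, where $w_0$ is the longest element. The bipartite reduced word of $w_0$ contains $d$ disjoint consecutive segments, each of which involves all simple reflections \cite[Ch.~V, \S6, Exercise 2]{Bou}. A reduced word of $w_0w$ is obtained from it by deleting $\ell(w)$ letters. If $\ell(v)+\ell(w)\leq d$, at least $\ell(v)$ segments remain intact, so the new word contains a reduced word of $v$.
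\end{proof}

Let $\mathfrak{a}_J\subset A^*(\cB)$ be the ideal generated by the roots $\alpha\in J$. The next proof uses a weighted count of reduced words, in the spirit of \cite{FS}.

\begin{lemma}
\label{lemma-ideal}
Assume that $G$ is simple and that some node $\gamma$ is at distance greater than $d$ from $J$. Then $\mathfrak{a}_J$ contains no nonzero effective class of degree at most $d$.
\end{lemma}

\begin{proof}
Let $u=\sum u_\beta\beta^\vee$ be the fundamental coweight of $\gamma$. All $u_\beta$ are positive. Put $\nabla=\sum u_\beta\partial_\beta$. For a simple root $\alpha\neq\gamma$ the Leibniz rule gives
\[\nabla(\alpha f)=\langle\alpha,u\rangle f+\sum_\beta u_\beta\,s_\beta(\alpha)\,\partial_\beta f=\sum_\beta u_\beta\,s_\beta(\alpha)\,\partial_\beta f.\]
Thus $\nabla(\mathfrak{a}_K)\subset\mathfrak{a}_{K^+}$ whenever $\gamma\notin K$. As none of these ideals contains a nonzero constant, $\nabla^j$ annihilates the part of degree $j$ of $\mathfrak{a}_J$ for $j\leq d$. On the other hand, if $\ell(w)=j$, then $\nabla^j\sigma_w$ is the sum of the products $u_{\beta_1}\cdots u_{\beta_j}$ over the reduced words of $w$, which is positive.
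\end{proof}

We call a node $\alpha$ {\em essential} for a closed subset $Z\subset\cB$ if $Z$ is not a union of $\{\alpha\}$-fibres.

\begin{lemma}
\label{lemma-essential}
Let $Z\subset\cB$ be an irreducible closed subvariety of codimension $c$. Let $f:\cB'\to\cB$ be a morphism from the flag variety of a simple group of rank at least $2c$. Assume that $f^*[Z]\neq0$, and let $b$ be the sum of its Schubert coefficients. Then at most $b+4c$ nodes $\alpha$ are essential for $Z$ and satisfy $f^*\varpi_\alpha\neq0$.
\end{lemma}

\begin{proof}
Write $[Z]=\sum a_w\sigma_w$ and fix $w$ with $a_wf^*\sigma_w\neq0$. Let $K$ be its support, so that $|K^+|\leq4c$. Let $\alpha\notin K^+$ be essential. Then $S_{ws_\alpha}=S_w\times\mathbb{P}^1$. The union of the $\{\alpha\}$-fibres contained in $Z$ is a proper closed subset of $Z$. Hence, for general $g\in G$, the intersection $Z\cap gS_{ws_\alpha}$ is a curve which contains no $\{\alpha\}$-fibre. It is nonempty because $a_w\neq0$. So the class $\sum_{\beta\in K}\varpi_\beta$, which is pulled back from an ample class on $S_w$, has positive degree on it. This means that $a_{vs_\alpha}\neq0$ for some $v<w$ of length $c-1$.

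By Chevalley's formula, $\sigma_{vs_\alpha}=\sigma_v\varpi_\alpha$, and $(\sum_{\beta\in\Delta}\varpi_\beta)\sigma_v-\sigma_w$ is effective. The second fact gives $f^*\sigma_v\neq0$. If $f^*\varpi_\alpha\neq0$, then $f^*\sigma_{vs_\alpha}\neq0$ by Lemma \ref{lemma-product}. Distinct nodes $\alpha$ give distinct elements $vs_\alpha$, each of which contributes at least $1$ to $b$.
\end{proof}

\subsection{Existence of $J$-fibres in a subvariety}
\label{section-fibres}

\begin{definition}
A closed subscheme $Y\subset\cB$ is {\em virtually smooth of codimension $c$} if it is given in the form $Y=Y^+\cap\cB$, where $\cB$ is embedded in a flag variety $\cB^+$, and $Y^+\subset\cB^+$ is a closed subscheme which is smooth of codimension $c$ at every point of $Y$.
\end{definition}

Such a scheme is locally defined by $c$ equations, but it may be singular or have excess dimension. Let $\cN$ be the restriction to $Y$ of the normal bundle of $Y^+$. It is globally generated, being a quotient of the tangent bundle of $\cB^+$. Let $i^!:A_*(\cB)\to A_{*-c}(Y)$ be the refined Gysin map of the embedding of $Y^+$, which is regular near $\cB$ \cite[Chapter 6]{F}. We denote by $[Y]\in A^c(\cB)$ the image of $i^![\cB]$. Every distinguished subvariety makes an effective contribution to this class \cite[Theorem 12.1]{F}. For a closed subvariety $Z\subset Y$ the self-intersection formula gives
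\begin{equation}
\label{self}
c_c(\cN)\cap[Z]=[Y]\cdot[Z]\quad\mbox{in $A^*(\cB)$.}
\end{equation}
The same holds in the Chow ring of any $J$-fibre which contains $Z$.

We say that $J\subset\Delta$ is {\em admissible} for $Y$ if $[Y]|_{T_J}\neq0$ and every connected component of $J$ has at least $4c$ nodes. For such a set put $t=\dim T_J$, $\xi=\sum_{\alpha\in J}\varpi_\alpha$, and
\[\delta_J(Y)=\int(c_1(\cN)+\xi)^{t-c}\cap i^![T],\]
where $T$ is a $J$-fibre. This number does not depend on $T$, since all $J$-fibres are rationally equivalent.

For the rest of Section \ref{section-tools}, the group $G$ is simple, $Y$ is virtually smooth of codimension $c$, the set $J$ is admissible, and $\delta_J(Y)\leq\delta$. The words {\em bounded} and {\em large} refer to constants which depend only on $c$, $|J|$ and $\delta$. If the rank of $G$ is large, Lemmas \ref{lemma-product} and \ref{lemma-ideal} show that
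\begin{equation}
\label{principle}
\parbox{12cm}{a product of two nonzero effective classes of bounded degrees does not belong to $\mathfrak{a}_J$.}
\end{equation}

\begin{lemma}
\label{lemma-contact}
There is a bounded integer $m_0$ with the following property. Let $T$ be a $J$-fibre, let $x\in T$, and let $\cI\subset\cO_T$ be the ideal of $Y\cap T$. If $\cI_x\subset\mathfrak{m}_x^{m_0+1}$, then $T\subset Y$.
\end{lemma}

\begin{proof}
Assume that $\cI\neq0$. Let $\nu:\tilde T\to T$ be the normalized blow-up of $\cI$, with exceptional divisor $D=\sum m_iD_i$. Put $Z_i=\nu(D_i)$ and $b_i=\mathrm{codim}_TZ_i$. The fibres of $\nu$ have dimension less than $c$, so $1\leq b_i\leq c$. The line bundle $\cO_D(D)$ is a subbundle of $\nu^*\cN$. The quotient $\cQ$ is globally generated, and the excess intersection formula \cite[Theorem 6.3]{F} gives
\[i^![T]=\nu_*(c_{c-1}(\cQ)\cap[D]).\]
Put $L=c_1(\nu^*\cN)$ and $q=c_1(\cQ)$. Then $(L-q)c_{c-1}(\cQ)=c_c(\nu^*\cN)$, hence
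\[L^{b}c_{c-1}(\cQ)=q^{b}c_{c-1}(\cQ)+c_c(\nu^*\cN)\sum_{j=0}^{b-1}q^jL^{b-1-j}\qquad(b\geq1).\]
Monomials in Chern classes of globally generated bundles have nonnegative degree on each $D_i$. Moreover $q=L-D$ is $\nu$-ample on $D$, so $\nu_*(q^{b_i-1}\cap[D_i])$ is a positive integral multiple of $[Z_i]$. Using (\ref{self}) we obtain
\[\delta\geq\sum_im_i\int_{D_i}c_c(\nu^*\cN)\,q^{b_i-1}\xi^{t-c-b_i}\geq\sum_im_i\int_T[Y]\cdot[Z_i]\cdot\xi^{t-c-b_i}.\]
By Lemma \ref{lemma-product}, applied to $T$, the last integral is at least the sum of the Schubert coefficients of $[Z_i]$. Embed $T$ by the very ample class $\xi$, and let $\kappa$ be the largest degree of a Schubert variety of $T$. It follows that $\sum m_i\deg Z_i\leq\kappa\delta$.

Choose a form $f_i$ of degree $\deg Z_i$ which vanishes on $Z_i$ but not on $T$, and put $f=\prod f_i^{m_i}$. The pull-back of $f$ vanishes on $D$, so $f$ lies locally in the integral closure of $\cI$. If $\cI_x\subset\mathfrak{m}_x^m$, then $f\in\mathfrak{m}_x^m$, because this ideal is integrally closed. Hence $m\leq\deg f\cdot\deg T\leq\kappa^2\delta$, and we may take $m_0=\kappa^2\delta$.
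\end{proof}

\begin{proposition}
\label{proposition-fibres}
If the rank of $G$ is large, the union of the $J$-fibres contained in $Y$ is a nonempty closed subset of $\cB$ of bounded codimension.
\end{proposition}

\begin{proof}
Let $R_m$ be the set of points $x\in\cB$ at which the equations of $Y$, restricted to the $J$-fibre through $x$, vanish to order at least $m$. It is closed and locally defined by $c\binom{m-1+t}{t}$ equations. We have $R_1=Y\neq\emptyset$, and $R_{m_0+1}$ is the union in question by Lemma \ref{lemma-contact}. So it suffices to show that $R_m\neq\emptyset$ implies $R_{m+1}\neq\emptyset$ for $m\leq m_0$.

The terms of order $m$ of the equations define a section of $\cN\otimes S^m\Omega_{\pi_J}$ over $R_m$, whose zero set is $R_{m+1}$. The bundle $S^m\Omega_{\pi_J}$ has a filtration with quotients $\cL_\beta$, $\beta\in\mathbb{Z}J$. Thus we pass from $R_m$ to $R_{m+1}$ by a bounded number of steps, each of which takes the zero set of a section of some $\cN\otimes\cL_\beta$. Consider one such section, on a closed subvariety $Z\subset Y$ of bounded codimension in $\cB$. If it had no zero, we would have $c_c(\cN\otimes\cL_\beta)\cap[Z]=0$. Expanding in powers of $\beta$ and using (\ref{self}), we would get $[Y]\cdot[Z]\in\mathfrak{a}_J$, contrary to (\ref{principle}).
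\end{proof}

\subsection{Fibres on which the normal bundle is homogeneous}

\begin{proposition}
\label{proposition-homogeneous}
If the rank of $G$ is large, then $Y$ contains a nonempty closed union $F$ of $J$-fibres, of bounded codimension in $\cB$, such that the restrictions of $\cN$ to these fibres are all isomorphic to one $M_J$-equivariant bundle on $T_J$. The weights of this bundle are bounded.
\end{proposition}

\begin{proof}
Let $F_0$ be an irreducible component of bounded codimension of the set in Proposition \ref{proposition-fibres}. A tilde will denote the inverse image in $G$ of a subset of $\cB$. For $g\in\tilde F_0$ let $\cN_g$ be the pull-back of $\cN$ by $T_J\to\cB$, $x\mapsto gx$. Write $c_1(\cN_g)=\sum_{\alpha\in J}d_\alpha\varpi_\alpha$. Then $d_\alpha\geq0$, and Lemma \ref{lemma-product} gives
\begin{equation}
\label{degree}
\sum d_\alpha\leq\int_{T_J}[Y]\cdot c_1(\cN_g)\cdot\xi^{t-c-1}\leq\delta.
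\end{equation}
Each $\cN_g$ is generated by $c+t$ sections, so it comes from a morphism of bounded degree from $T_J$ to a fixed grassmannian. These bundles therefore form a bounded family. Choose a bounded integer $a$ such that the bundles $\cN_g\otimes\cL_{a\xi}$ have no higher cohomology, and let $b$ be the dimension of their spaces of sections. Let $\mathcal{R}$ be the open subscheme of the Quot scheme of $T_J$ which parametrizes the bundles $\cE$ with the same Hilbert polynomial, together with a basis of $b$ sections of $\cE\otimes\cL_{a\xi}$ that generate it. Its dimension is bounded. The orbits of $GL_b\times M_J$ on $\mathcal{R}$ correspond to bundles up to isomorphism and translation. Locally on $\tilde F_0$, the family $(\cN_g)$ is induced by a morphism to $\mathcal{R}$.

Among the orbits which occur for $g\in\tilde F_0$, choose one, $O$, of least dimension. No orbit in $\overline{O}\setminus O$ occurs, so the set of elements $g$ which give $O$ is closed. It is stable under right multiplication by $P_J$. It contains a nonempty fibre of a local morphism to $\mathcal{R}$, hence it has an irreducible component $\tilde F$ of codimension at most $\dim\mathcal{R}$ in $\tilde F_0$. Put $F=\tilde F/B$.

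Let $\cE$ be a bundle belonging to $O$. Let $M$ be the adjoint group of $M_J$, which is a quotient of $P_J$, and let $S\subset M$ be the closed subgroup of elements $m$ such that $m_*\cE\cong\cE$. The local morphisms to $O$, followed by the projection $O\to M/S$, glue to a morphism
\[\psi:\tilde F\to M/S,\qquad\psi(gy)=y^{-1}\psi(g)\quad(y\in P_J).\]
We claim that $S=M$. Otherwise, by the Borel--Tits theorem, $S$ is a proper reductive subgroup or lies in a proper parabolic subgroup.
\begin{itemize}
\item Assume that $S$ is reductive. Then $M/S$ is affine of positive dimension, so some nontrivial simple $M$-module $U$ contains a nonzero $S$-fixed vector $u$. Let $\phi\in U^*$ be a highest weight vector. Its weight $\mu$ is a nonzero element of $\mathbb{Z}J$. The function $g\mapsto\phi(\psi(g)u)$ is a section of $\cL_\mu$ over $F$. It is nonzero on each $J$-fibre because $U$ is simple, and it has zeros because $\cL_\mu$ is nontrivial on $T_J$. Hence $\mu\cdot[F]\in\mathfrak{a}_J$ is a nonzero effective class, contrary to Lemma \ref{lemma-ideal}.
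\item Assume that $S$ lies in a proper parabolic subgroup. Then $\psi$ gives an equivariant morphism $\tilde F\to M/R$, where $R$ is a proper parabolic subgroup containing the image of $B$. The inverse image of the base point is $\tilde Z$ for a nonempty closed subset $Z\subset F$ of bounded codimension. Replace $Z$ by a component of bounded codimension, and choose $\alpha\in J$ with $s_\alpha\notin R$. Then $\tilde Z$ is disjoint from its right translate by $s_\alpha$. The right action of $W$ on $G/H$ induces the usual action on $A^*(G/H)=A^*(\cB)$, so $[Z]\cdot s_\alpha[Z]=0$. As $s_\alpha[Z]=[Z]-\alpha\,\partial_\alpha[Z]$, we get $[Z]^2\in\mathfrak{a}_J$, contrary to (\ref{principle}).
\end{itemize}
Thus $S=M$, and $\cN_g\cong\cE$ for all $g\in\tilde F$. The stabilizer of a point of $O$ surjects onto the simply connected group $M_J$. This surjection splits by Levi's theorem, so $\cE$ is equivariant.

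Finally, on an $\{\alpha\}$-fibre the Harder--Narasimhan quotients of $\cE$ have the form $U_j\otimes\cO(j)$, where $U_j$ is an $SL_2$-module of dimension at most $c$, and $0\leq j\leq\delta$ by (\ref{degree}). So every weight $\mu$ of $\cE$ satisfies $|\langle\mu,\alpha^\vee\rangle|\leq\delta+c$.
\end{proof}

\section{Proof of the results stated in Section \ref{section-results}}
\label{section-proofs}

We choose Borel subgroups $B_n\subset P_n$, with $B_n=B_{n+1}\cap G_n$ in the case of an ind-variety. Let $\cB_n=G_n/B_n$ and let $p:\cB_n\to X_n$ be the projection. Let $\Delta_n$ be the set of simple roots of $G_n$, and $\Theta_n\subset\Delta_n$ that of the Levi factor of $P_n$. A subscheme of $X_n$ and its inverse image in $\cB_n$ are denoted by the same letter.

Let $\mathbf{Y}$ be as in Theorem \ref{theorem-1}. By Remark \ref{remark-smooth}, $Y_n\subset\cB_n$ is virtually smooth of codimension $c$, with $Y^+=Y_N$ for $N\gg n$. The bundle $\cN$ and the map $i^!$ do not depend on $N$, by transversality \cite[Theorem 6.2]{F}. After discarding finitely many $n$, we may assume that all $G_n$ have rank at least $4c$, and that all $Y_n$ are smooth of codimension $c$ at a fixed point $y$. Then $[Y_n]\neq0$, since the component through $y$ contributes its own class. Moreover $Y_n$ is connected, by Lemma \ref{lemma-product}.

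\subsection{Proof of Theorem \ref{theorem-1}\,(a)}

Let $Z_N\subset\cB_N$ be the irreducible component of $Y_N$ through $y$, with its reduced structure. For $N\gg n$ the scheme $Y_N$ is smooth along the connected set $Y_n$, so it coincides with $Z_N$ near $\cB_n$. In particular $[Z_N]$ restricts to $[Y_n]$.

Let $\eta_N$ be the sum of the fundamental weights of the nodes which are essential for $Z_N$. Then $Z_N$ is the inverse image of a subvariety of $G_N/P'_N$, where $P'_N\supset P_N$ is the parabolic subgroup whose roots are the $\beta$ with $\langle\eta_N,\beta^\vee\rangle\geq0$.

Fix $n$. The restrictions to $G_n$ of the fundamental weights of all the $G_N$ form a finite set, as their coordinates lie in $\{0,\pm\frac12,\pm1\}$. By Lemma \ref{lemma-essential}, the number of terms of $\eta_N$ with nonzero restriction is bounded independently of $N$. So the restrictions of the $\eta_N$ to $G_n$ also form a finite set. Along a diagonal subsequence of indices $N$ they stabilize for every $n$. The limit is a weight of $\mathbf{G}$, given by a function $\eta:E\to\frac12\mathbb{Z}$, with $\eta\circ i_E=-\eta$ in the presence of a form.

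The level sets of $\eta$ are the blocks of a flag. Its stabilizer $\mathbf{P}'$ satisfies $\mathbf{P}'\cap G_n=P'_N\cap G_n$ for large $N$ in the subsequence. Hence $\mathbf{P}'\supset\mathbf{P}$, and $Y_n=Z_N\cap\cB_n$ is the inverse image of a closed subscheme of $G_n/(\mathbf{P}'\cap G_n)$. The projections are smooth and surjective, so these subschemes form a smooth ind-subvariety of codimension $c$. \qed

\subsection{A common setting for the two theorems}

We prove Theorem \ref{theorem-1}\,(b) and Theorem \ref{theorem-2} together. Fix a nonprincipal ultrafilter on $\mathbb{N}$. A statement holds for {\em almost all} $n$ if it holds on a member of this ultrafilter.

\smallskip
\noindent{\it Case I: Theorem \ref{theorem-1}\,{\rm (b)}.}
The zero scheme of a section of an extension of two bundles can be obtained in two steps, by taking first the image of the section in the quotient. Hence the inverse image in $\mathbf{G}/\mathbf{P}$ of an iterated zero scheme in $\mathbf{G}/\mathbf{P}'$ is an iterated zero scheme of the same rank. By part (a) we may therefore assume that $\cF$ is a flag.

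We now make a particular choice of the $B_n$ and $E_n$. Refine the order of the blocks to a total order on $E$ in which each infinite block is ordered as $\mathbb{N}$ followed by $-\mathbb{N}$. In the presence of a form, do this so that $i_E$ reverses the order, and insert its fixed point, if any, in the middle. This order defines the $B_n$. Exhaust $A$ by finite intervals $A_n$, symmetric if there is a form. Let $E_n$ consist of the finite blocks indexed by $A_n$, the first $n$ and the last $n$ elements of each infinite block indexed by $A_n$, and the fixed point of $i_E$, if any.

Let $\Delta$ be the set of roots which belong to $\Delta_n$ for all large $n$, and define $\Theta\subset\Delta$ in the same way from the $\Theta_n$. The usual description of simple roots gives the following properties.
\begin{itemize}
\item[(D1)] Every node of $\Delta_n\setminus\Delta$ is a root of the Levi factor of an infinite block. Its distance from $\Delta_n\setminus\Theta_n$ is at least $n-1$.
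\item[(D2)] Given $\alpha\in\Delta$, all neighbours of $\alpha$ in $\Delta_n$ belong to $\Delta$ if $n$ is large.
\item[(D3)] The nodes of $\Delta$ which belong to the Levi factors of infinite blocks lie in infinite connected components of $\Theta$.
\end{itemize}

\noindent{\it Case II: Theorem \ref{theorem-2}.}
If the theorem fails for some $c,k$, there are counterexamples $Y_n\subset X_n=G_n/P_n$ such that the rank of $G_n$ tends to infinity. We will reach a contradiction by showing that $Y_n$ is an iterated zero scheme of rank $c$ for almost all $n$. Here $Y_n\subset\cB_n$ is virtually smooth with $Y^+=Y_n$, and the phrase ``$N\gg n$'' is to be read as ``$N=n$''. All statements in this case are meant for almost all $n$.

Let $\Delta$ be the set of sequences $(\alpha_n)$ with $\alpha_n\in\Delta_n$, two sequences being identified if they agree for almost all $n$. The Cartan integers of $\Delta$ are those which hold for almost all $n$. The sequences with $\alpha_n\in\Theta_n$ form a subset $\Theta\subset\Delta$.

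\smallskip
In both cases $\Delta$ is a Dynkin diagram in which every connected component is infinite and every node has at most three neighbours. A finite subset $J\subset\Delta$ is identified with a subdiagram of $\Delta_n$ for almost all $n$. We call $J$ {\em admissible} if it is admissible for $Y_n$ for almost all $n$.

\begin{lemma}
\label{lemma-setting}
Every finite subset of $\Delta$ is contained in an admissible one. If $J$ is admissible, there is $\delta$ such that $\delta_J(Y_n)\leq\delta$ for almost all $n$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to find a finite set $J$ with $[Y_n]|_{T_J}\neq0$ for almost all $n$.

In Case I, fix a large $n$ and a class $\sigma_w$ occurring in $[Y_n]$. Since $[Y_n]$ is pulled back from $X_n$, the element $w$ has no right descent in $\Theta_n$. So every connected component of its support meets $\Delta_n\setminus\Theta_n$. By (D1) the support lies in $\Delta$, and we take it as $J$. Both $[Y_n]|_{T_J}$ and the numbers $\delta_J(Y_n)$ are independent of $n$.

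In Case II, take for $J$ the set defined by the supports of elements $w_n$ occurring in $[Y_n]$. For the second assertion, let $J$ be admissible and let $T$ be a general $J$-fibre. Then $Y_n\cap T$ is smooth of codimension $c$ in $T$, with normal bundle $\cN$. Its degree $d$ with respect to $\xi$ is bounded in terms of $k$ and $J$. A smooth projective variety of degree $d$ is defined as a scheme by forms of degree $d$ \cite{M}. Hence $\cN^*\otimes\cL_{d\xi}$ is globally generated on $Y_n\cap T$, and $\delta_J(Y_n)\leq d(cd+1)^{t-c}$.
\end{proof}

We call a sequence of closed subsets $Z_n\subset\cB_n$ {\em thick} if there is $d$ such that $Z_n$ is nonempty of codimension at most $d$ for almost all $n$. By Lemma \ref{lemma-product},
\begin{equation}
\label{thick}
\mbox{two thick sequences intersect for almost all $n$.}
\end{equation}

\subsection{The weights of the normal bundle}

Let $\Lambda=\mathbb{Z}^\Delta$, and write $\langle\mu,\alpha^\vee\rangle$ for the coordinates of $\mu\in\Lambda$. The element $\mu$ is {\em dominant} if they are all nonnegative. The simple roots are linearly independent elements of $\Lambda$. Let $Q$ be the subgroup which they generate, and put
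\[\Lambda_{>0}=\{\mu+\beta:\ \mu\mbox{ is dominant},\ \mu\neq0,\ \beta\in Q\}.\]

\begin{lemma}
\label{lemma-order}
The set $\Lambda_{>0}$ is stable under addition and disjoint from $Q$. Hence it defines a partial order on $\Lambda/Q$.
\end{lemma}

\begin{proof}
Let $\beta=\sum_{\alpha\in K}n_\alpha\alpha$ be dominant, with $K$ finite. The inverse Cartan matrix of a connected component of $K^+$ has positive entries. So on this component the coefficients of $\beta$ are all zero or all positive. As the components of $\Delta$ are infinite, each component of $K^+$ has a node outside $K$. Hence $\beta=0$.
\end{proof}

\begin{proposition}
\label{proposition-weights}
There are $\lambda_1,\ldots,\lambda_c\in\Lambda_{>0}$ with the following property. For every finite $J\subset\Delta$ there is a thick sequence $F^J_n\subset Y_n$ of unions of $J$-fibres, on each of which $\cN$ admits an equivariant structure with weights $\lambda_1|_J,\ldots,\lambda_c|_J$.
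\end{proposition}

\begin{proof}
For admissible $J$, consider the $c$-tuples of elements of $\mathbb{Z}^J$ for which such a thick sequence exists. They form a nonempty set by Lemma \ref{lemma-setting} and Proposition \ref{proposition-homogeneous}. This set is finite by the bound at the end of the proof of that proposition. If $J\subset J'$, every $J'$-fibre is a union of $J$-fibres, and equivariant structures restrict to them. So we have an inverse system of nonempty finite sets, indexed by a directed set. Let $(\lambda_1,\ldots,\lambda_c)$ be an element of its limit.

It remains to show that $\lambda_i\in\Lambda_{>0}$. For admissible $J$, relation (\ref{self}) gives $\prod\lambda_i|_J=[Y_n]|_{T_J}\neq0$, so no $\lambda_i$ is zero. Suppose that $\langle\lambda_i,\alpha^\vee\rangle<0$. We claim that $\lambda_i+\alpha$ is one of the $\lambda_j$. If not, this remains false after restriction to a large set $J\ni\alpha$. Then, in the $(B_n\cap M_J)$-module which defines $\cN$ on a $J$-fibre of $F_n^J$, the root vector of $\alpha$ maps no weight space into the space of weight $-\lambda_i$. So on an $\{\alpha\}$-fibre $\cN$ has a quotient of negative degree. This is impossible, since $\cN$ is globally generated.

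Applying the claim repeatedly, we reach a dominant $\lambda_j$ by adding finitely many simple roots to $\lambda_i$.
\end{proof}

\subsection{The induction hypothesis and the choice of a bundle}
\label{section-induction}

For $0\leq r\leq c$ we consider the following statement.

\smallskip
\noindent$(\mathrm{H}_r)$ There are iterated zero schemes $Y'_n\subset X_n$ of rank $c-r$ (coming from one iterated zero scheme in $\mathbf{X}$, in Case I) which contain the $Y_n$ and satisfy conditions (i) and (ii), for a suitable numbering of the $\lambda_i$.
\begin{itemize}
\item[\rm (i)] For $N\gg n$, the scheme $Y'_N$ is smooth of codimension $c-r$ along $Y_n$. We denote by $\cN'\subset\cN$ the restriction to $Y_n$ of the normal bundle of $Y_N$ in $Y'_N$.
\item[\rm (ii)] For every finite $J\subset\Delta$, the $J$-fibres in $F^J_n$ are standard for almost all $n$. Here a $J$-fibre $T\subset Y_n$ is called {\em standard} if $\cN|_T$ has an equivariant structure with weights $\lambda_1|_J,\ldots,\lambda_c|_J$, for which $\cN'|_T$ is an equivariant subbundle with weights $\lambda_1|_J,\ldots,\lambda_r|_J$.
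\end{itemize}
Note that for $J\subset J'$ a standard $J'$-fibre is a union of standard $J$-fibres.

The statement $(\mathrm{H}_c)$ holds with $Y'_n=X_n$. Assume $(\mathrm{H}_r)$. All $Y'_N$ are locally defined by $c-r$ equations. A component of $Y'_N$ which meets $\cB_n$ does so in codimension at most $c$, so it meets $Y_n$ by Lemma \ref{lemma-product}. By (i) it follows that
\begin{equation}
\label{lci}
\parbox{12cm}{for $N\gg n$, the scheme $Y'_N$ is a local complete intersection of codimension $c-r$ near $\cB_n$.}
\end{equation}
If $r=0$, then $Y_n$ is an open and closed subscheme of $Y'_n$ which meets all its components, so $Y_n=Y'_n$. Thus both theorems will be proved once we show that, for $r\geq1$, the statement $(\mathrm{H}_r)$ implies $(\mathrm{H}_{r'})$ for some $r'<r$.

From now on we assume $(\mathrm{H}_r)$ with $r\geq1$. For $N\gg n$ let $\cI_N$ be the kernel of $\cO_{Y'_N}\to\cO_{Y_N}$, and let $\cK_n$ be its derived restriction to $\cB_n$. This is a perfect complex. In Case II it is just the sheaf $\cI_n$. In Case I it is independent of $N$, since by (\ref{lci}) the local equations of $Y'_{N+1}$ and of $Y_{N+1}$ restrict to regular sequences on $\cB_N$ near $\cB_n$. In particular $\cK_n$ is the derived restriction of $\cK_{n+1}$. All restrictions of $\cK_n$ below are derived.

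\begin{lemma}
\label{lemma-bott}
There are $\lambda\in\{\lambda_1,\ldots,\lambda_r\}$, an integer $m\geq1$, and a finite set $J_1\subset\Delta$, such that the following holds for every finite $J\supset J_1$ and every standard $J$-fibre $T$. \\
{\rm (a)} $\Hom(\cN'|_T,\cL_\lambda)$ is a trivial $M_J$-module of dimension $m$. \\
{\rm (b)} $\mathbb{H}^q(T,\cK_n|_T\otimes\cL_\lambda)$ vanishes for $q<0$ and for $q=1$, and equals $\Hom(\cN'|_T,\cL_\lambda)$ for $q=0$. \\
{\rm (c)} Let $p_T:T\to p(T)$ be the restriction of $p$. The bundle $\cV_T=p_T^*p_{T*}\cL_\lambda$ is a nonzero quotient of $\cN'|_T$, and every nonzero homomorphism $\cN'|_T\to\cV_T$ is equivariant and surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-order}, the classes of $\lambda_1,\ldots,\lambda_r$ in $\Lambda/Q$ have a minimal element. In this class choose $\lambda\in\{\lambda_1,\ldots,\lambda_r\}$ such that $\lambda+\alpha\notin\{\lambda_1,\ldots,\lambda_r\}$ for all $\alpha\in\Delta$. Let $m$ be the number of indices $i\leq r$ with $\lambda_i=\lambda$. The set $J_1$ will consist of the finitely many nodes to which (F2) is applied below.

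(a) Let $\mu=\lambda-\lambda_i\neq0$ with $i\leq r$. By minimality $\mu\notin\Lambda_{>0}$, so $\langle\mu,\alpha^\vee\rangle<0$ for some $\alpha$. The weight $s_\alpha\cdot\mu$ does not lie in $\Lambda_{>0}$ either, and it is nonzero because $\mu\neq-\alpha$. So it is not dominant. Two applications of (F2) give $H^0(T,\cL_\mu)=H^1(T,\cL_\mu)=0$. By (F1) we obtain (a), together with $H^1(T,\cN'^*\otimes\cL_\lambda)=0$.

(b) The Koszul complexes on $\cB_N$ give
\[\mathcal{T}or_j(\cO_{Y_N},\cO_T)=\textstyle\bigwedge^j\cN^*|_T,\qquad\mathcal{T}or_j(\cO_{Y'_N},\cO_T)=\bigwedge^j(\cN/\cN')^*|_T,\]
and the natural map from the second sheaf to the first is the inclusion. So the cohomology sheaf of $\cK_n|_T$ in degree $-j$, for $0\leq j<c$, is
\[\textstyle\bigwedge^{j+1}\cN^*\big/\bigwedge^{j+1}(\cN/\cN')^*,\]
and the other cohomology sheaves vanish. For $j=0$ this is $\cN'^*$. For $j\geq1$ its tensor product with $\cL_\lambda$ has weights $\mu=\lambda-\lambda_{i_0}-\cdots-\lambda_{i_j}$ with $i_0\leq r$. No element of $\mu+Q$ is dominant, for otherwise $\lambda-\lambda_{i_0}\in\Lambda_{>0}$ by Proposition \ref{proposition-weights}. Applying (F2) $c+2$ times, we get $H^q(T,\cL_\mu)=0$ for $q\leq c+1$. Thus the sheaves with $j\geq1$ contribute nothing in total degrees at most $2$. Hence $\mathbb{H}^q(T,\cK_n|_T\otimes\cL_\lambda)=H^q(T,\cN'^*\otimes\cL_\lambda)$ for $q\leq1$, which proves (b).

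(c) The bundle $\cN'|_T$ is a pull-back by $p_T$. By adjunction, the equivariant map $\cV_T\to\cL_\lambda$ induces an isomorphism of $M_J$-modules $\Hom(\cN'|_T,\cV_T)\to\Hom(\cN'|_T,\cL_\lambda)$. By (a), nonzero homomorphisms $\cN'|_T\to\cV_T$ exist and are equivariant. The image of any of them is the pull-back of a nonzero invariant subsheaf of $p_{T*}\cL_\lambda$. This homogeneous bundle is irreducible by the Borel--Weil theorem, so the image is $\cV_T$.
\end{proof}

By part (c), $\lambda$ is dominant on $\Theta$, and the simple $M_{\Theta\cap J}$-module of highest weight $\lambda$ has dimension at most $c$ for all finite $J$. Therefore
\begin{equation}
\label{support}
\parbox{12cm}{$\lambda$ vanishes on $\Theta\setminus K$, where $K$ is a finite union of finite connected components of $\Theta$.}
\end{equation}
We enlarge $J_1$ so that it contains $K$. For almost all $n$, the set $K$ is a union of connected components of $\Theta_n$. This follows from (D2) in Case I, and from the definition of $\Delta$ in Case II.

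\subsection{Construction of an equation}

\begin{proposition}
\label{proposition-section}
There are weights $\lambda^{(n)}$ of $G_n$ and sections $s_n$ of $\cL_{\lambda^{(n)}}$ over $Y'_n\subset\cB_n$, compatible with restriction in Case I, with the following properties. \\
{\rm (a)} The weight $\lambda^{(n)}$ vanishes on $\Theta_n\setminus K$. On each finite subset of $\Delta$ it agrees with $\lambda$ for almost all $n$. \\
{\rm (b)} The section $s_n$ vanishes on $Y_n$. The differential $ds:\cN'\to\cL_{\lambda^{(n)}}$ of $s_N$ along $Y_n$, for $N\gg n$, is nonzero on every standard $J_1$-fibre.
\end{proposition}

\begin{proof}
Let $J\supset J_1$ be finite, and let $\mu$ be any weight of $G_n$ which agrees with $\lambda$ on $J$. For a $J$-fibre $T$ put $h^q(T)=\dim\mathbb{H}^q(T,\cK_n|_T\otimes\cL_\lambda)$. The perfect complex $R\pi_{J*}(\cK_n\otimes\cL_\mu)$ commutes with derived base change. Near the point $\pi_J(T)$ it is represented by a complex of free modules of ranks $h^q(T)$.

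Let $U^J_n\subset\cB_n$ be the union of the $J$-fibres for which $h^q$ vanishes for $q<0$ and $q=1$. This set is open, and by Lemma \ref{lemma-bott} it contains all standard $J$-fibres. The sheaf
\[\cA^J_n=\pi_J^*R^0\pi_{J*}(\cK_n\otimes\cL_\mu)\otimes\cL_{-\mu}\]
does not depend on $\mu$. On $U^J_n$ it is locally free of rank $m$, and the direct image in its definition commutes with base change.

\smallskip
\noindent{\it Claim.} For $J_1\subset J$, the natural map $\cA^{J}_n\to\cA^{J_1}_n$ is an isomorphism on $U^J_n\cap U^{J_1}_n$ for almost all $n$.

At a point of $F^J_n$, this map restricts homomorphisms $\cN'\to\cL_\lambda$ from a standard $J$-fibre to a $J_1$-fibre. A nonzero homomorphism is equivariant, hence vanishes nowhere. So the map is injective at this point, and thus bijective. The closure of the zero set of its determinant is therefore disjoint from $F^J_n$. This closure is empty or has codimension one, so the claim follows from (\ref{thick}).

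\smallskip
\noindent{\it Case I.} We first show that $U^J_n=\cB_n$ whenever $J\subset\Delta_n$. Let $T\subset\cB_n$ be a $J$-fibre with $h^q(T)>0$, where $q<0$ or $q=1$. For $N\geq n$, the $J$-fibres $T'\subset\cB_N$ with $h^q(T')\geq h^q(T)$ form a closed set. Near $T$ it is defined by the vanishing of two differentials, that is, by $h^q(T)(h^{q-1}(T)+h^{q+1}(T))$ equations. This number does not depend on $N$. So these closed sets form a thick sequence disjoint from the $F^J_N$, contrary to (\ref{thick}).

Thus the $\cA^J_n$ are vector bundles, compatible with restriction. By the claim, $\cA^J_n\cong\cA^{J_1}_n$ for all $n$ with $J\subset\Delta_n$.

Let $\lambda^{(n)}$ be equal to $\lambda$ on $\Delta_n\cap\Delta$ and to zero on $\Delta_n\setminus\Delta$. By (\ref{support}) and (D3), it is orthogonal to all roots of the Levi factors of infinite blocks. So $\lambda^{(n+1)}$ restricts to $\lambda^{(n)}$ by (D1), and (a) holds.

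We show that $\cA^{J_1}_n\otimes\cL_{\lambda^{(n)}}$ is trivial for large $n$. For $\alpha\in\Delta_n\cap\Delta$ it is trivial on the $\{\alpha\}$-fibres, as we see by taking $J=J_1\cup\{\alpha\}$. Let $\alpha\in\Delta_n\setminus\Delta$. Then $\alpha\in\Theta_n$, so $\cK_n\otimes\cL_{\lambda^{(n)}}$ is a pull-back from $G_n/P_{\{\alpha\}}$. By (D2) the node $\alpha$ is not adjacent to $J_1$, so $\cB_n$ is the fibre product of $G_n/P_{J_1}$ and $G_n/P_{\{\alpha\}}$ over $G_n/P_{J_1\cup\{\alpha\}}$. By flat base change our bundle is a pull-back from the latter variety, so it is again trivial on the $\{\alpha\}$-fibres. By (F3) it is trivial.

Hence $\mathbb{H}^0(\cB_n,\cK_n\otimes\cL_{\lambda^{(n)}})$ has dimension $m$ and maps isomorphically onto $\mathbb{H}^0(T,\cK_n|_T\otimes\cL_\lambda)$ for every $J_1$-fibre $T$. In particular the restriction maps between these spaces are bijective for large $n$. Choose a compatible sequence of nonzero elements, and let $s_n$ be their images under $\cK_n\to\cO_{Y'_n}$. Since $\cK_N=\cI_N$ near $\cB_n$ for $N\gg n$, property (b) follows from Lemma \ref{lemma-bott}\,(b).

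\smallskip
\noindent{\it Case II.} The complement of $U^J_n$ is disjoint from $F_n^J$. By (\ref{thick}) it is empty or has codimension at least $c+2$, for almost all $n$. Let $\cA_n$ be the reflexive hull of $\cA^{J_1}_n$. By the claim it is also the reflexive hull of $\cA^J_n$. Take $J=J_1\cup\{\alpha\}$ for an arbitrary node $\alpha=(\alpha_n)$ of $\Delta$. We find that, for almost all $n$, the sheaf $\cA_n\otimes\cL_\mu$ is a pull-back from $G_n/P_{\{\alpha_n\}}$, where $\langle\mu,\alpha_n^\vee\rangle=\langle\lambda,\alpha^\vee\rangle$.

It follows that for almost all $n$, and for all $\beta\in\Delta_n$ simultaneously, some twist of $\cA_n$ by a line bundle is a pull-back from $G_n/P_{\{\beta\}}$. Indeed, otherwise a sequence of exceptional nodes would define a node of $\Delta$ violating the previous assertion. The locus where $\cA_n$ is not locally free is then a proper closed subset which is a union of $\{\beta\}$-fibres for every $\beta$. So it is empty. By (F3) there is a unique weight $\lambda^{(n)}$ such that $\cA_n\otimes\cL_{\lambda^{(n)}}$ is trivial. At every given node of $\Delta$ it agrees with $\lambda$ for almost all $n$. By (\ref{support}), and the same argument with exceptional nodes, it vanishes on $\Theta_n\setminus K$ for almost all $n$. This proves (a).

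A nowhere vanishing section of $\cA_n\otimes\cL_{\lambda^{(n)}}$ gives a section of $\cI_n\otimes\cL_{\lambda^{(n)}}$ over $U^{J_1}_n$. By Lemma \ref{lemma-bott}\,(b) its differential is nonzero on every standard $J_1$-fibre. By (\ref{lci}) the scheme $Y'_n$ is Cohen--Macaulay, and $Y'_n\setminus U^{J_1}_n$ has no component of codimension less than $2$ in it. So the section extends to a section $s_n$ of $\cL_{\lambda^{(n)}}$ over $Y'_n$. It vanishes on a dense open subset of the smooth variety $Y_n$, hence on $Y_n$.
\end{proof}

\subsection{Proof of Theorems \ref{theorem-1}\,(b) and \ref{theorem-2}}

We complete the inductive step. By Proposition \ref{proposition-section}\,(a), $\cV=p_*\cL_{\lambda^{(n)}}$ is an irreducible homogeneous bundle on $X_n$. Its rank $v\geq1$ is the dimension of the simple $M_K$-module of highest weight $\lambda$. In Case I these bundles form an irreducible homogeneous bundle on $\mathbf{X}$. On a $J$-fibre $T$ with $J\supset J_1$, the pull-back of $\cV$ is $\cV_T$.

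The section $s_n$ is the same thing as a section of $\cV$ over $Y'_n\subset X_n$ which vanishes on $Y_n$. Let $Y''_n\supset Y_n$ be its zero scheme. It is an iterated zero scheme of rank $c-r+v$.

By Proposition \ref{proposition-section}\,(b) and Lemma \ref{lemma-bott}\,(c), the differential $ds:\cN'\to\cV$ is equivariant and surjective on every standard $J$-fibre with $J\supset J_1$. The closed subset of $Y_n$ where $ds$ is not surjective is locally defined in $\cB_n$ by at most $c+2^c$ equations, and it is disjoint from $F^{J_1}_n$. By (\ref{thick}) it is empty for almost all $n$. In Case I these subsets increase with $n$, so they are all empty. Thus $Y''_n$ satisfies condition (i) of $(\mathrm{H}_{r-v})$, and the new normal bundle is the kernel of $ds$.

On a standard $J$-fibre this kernel is an equivariant subbundle. Its weights are obtained from $\lambda_1|_J,\ldots,\lambda_r|_J$ by deleting those of $\cV_T$. The latter are the restrictions to $J$ of $v$ elements of $\lambda+\mathbb{Z}K$ which do not depend on $J$. Taking $J$ large enough to distinguish the finitely many elements of $\Lambda$ involved, we see that these $v$ elements occur among $\lambda_1,\ldots,\lambda_r$, with their multiplicities. We renumber them as $\lambda_{r-v+1},\ldots,\lambda_r$. Then condition (ii) of $(\mathrm{H}_{r-v})$ holds for all large $J$, hence for all $J$.

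Thus $(\mathrm{H}_r)$ implies $(\mathrm{H}_{r-v})$. As explained in Section \ref{section-induction}, this proves both theorems. \qed

\subsection{Proof of Corollary \ref{corollary-1}}

A finite block of the flag in Theorem \ref{theorem-1}\,(a) is a union of consecutive finite blocks of $\cF$, so it is a single block of $\cF$. Hence this flag inherits the hypotheses of the corollary, and irreducible homogeneous bundles on $\mathbf{G}/\mathbf{P}'$ remain irreducible on $\mathbf{X}$. So we may assume that we are in Case I.

Let $\mathbf{Y}^{(i)}$ and $\cV_i$ be as constructed above. Assume by induction that $\mathbf{Y}^{(i-1)}$ is the zero scheme of a section of $\cE=\cV_1\oplus\cdots\oplus\cV_{i-1}$ over $\mathbf{X}$. It suffices to extend to $\mathbf{X}$ the section $s$ of $\cV_i$ which defines $\mathbf{Y}^{(i)}$.

The bundle $\bigwedge^q\cE^*\otimes\cV_i$ is a finite direct sum of bundles $p_*\cL_\mu$, where $\mu$ is dominant on $\Theta$ and orthogonal to the roots of the infinite blocks. If $\mu$ is not dominant, it is negative at a node which separates two blocks. One of these blocks is infinite, so $\mu+\sum_{\alpha\in\Delta_n}\varpi_\alpha$ is a singular weight of $G_n$ for large $n$. In either case Bott's theorem gives
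\[\textstyle H^q(X_n,\bigwedge^q\cE^*\otimes\cV_i)=0\qquad(q\geq1,\ n\gg0).\]

By (\ref{lci}), the Koszul complex $\bigwedge^\bullet\cE^*$ resolves the structure sheaf of $Y^{(i-1)}_N$ near $X_n$ for $N\gg n$. So $s$ defines a class in $\mathbb{H}^0(X_n,\bigwedge^\bullet\cE^*\otimes\cV_i)$. By the vanishing just proved, the restriction of $s$ to $Y^{(i-1)}_n$ extends to $X_n$. The extensions form an inverse system of nonempty finite-dimensional affine spaces, whose limit is nonempty. This proves the first assertion. If all finite blocks are singletons, every irreducible homogeneous bundle is a line bundle, which gives the second. \qed

\begin{thebibliography}{99}

\bibitem{B} W. Barth, {\em Submanifolds of low codimension in projective space}, Proc. Int. Congr. Math. (Vancouver, 1974), vol. 1, 409--413.

\bibitem{BV1} W. Barth, A. Van de Ven, {\em A decomposability criterion for algebraic 2-bundles on projective spaces}, Invent. Math. 25 (1974), 91--106.

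\bibitem{BV2} W. Barth, A. Van de Ven, {\em On the geometry in codimension 2 of Grassmann manifolds}, Lecture Notes in Math. 412, Springer, 1974, 1--35.

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, {\em Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973), no. 3, 1--26.

\bibitem{BEL} A. Bertram, L. Ein, R. Lazarsfeld, {\em Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991), 587--602.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{Br} M. Brion, {\em Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem{C} I. Coand\u{a}, {\em A simple proof of Tyurin's babylonian tower theorem}, arXiv:1011.0870.

\bibitem{D} M. Demazure, {\em A very simple proof of Bott's theorem}, Invent. Math. 33 (1976), 271--272.

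\bibitem{DP} I. Dimitrov, I. Penkov, {\em Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups}, Int. Math. Res. Not. 2004, no. 55, 2935--2953.

\bibitem{DoP} J. Donin, I. Penkov, {\em Finite rank vector bundles on inductive limits of grassmannians}, Int. Math. Res. Not. 2003, no. 34, 1871--1887.

\bibitem{EL} L. Ein, R. Lazarsfeld, {\em A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem{ESS} D. Erman, S. V Sam, A. Snowden, {\em Strength and Hartshorne's conjecture in high degree}, arXiv:1804.09730.

\bibitem{Fl} H. Flenner, {\em Babylonian tower theorems on the punctured spectrum}, Math. Ann. 271 (1985), 153--160.

\bibitem{FS} S. Fomin, R. P. Stanley, {\em Schubert polynomials and the nilCoxeter algebra}, Adv. Math. 103 (1994), 196--207.

\bibitem{FP} L. Fresse, I. Penkov, {\em Schubert decompositions for ind-varieties of generalized flags}, arXiv:1506.08263.

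\bibitem{F} W. Fulton, {\em Intersection theory}, second edition, Springer, 1998.

\bibitem{H} R. Hartshorne, {\em Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem{HLL} H. Hu, C. Li, Z. Liu, {\em Effective good divisibility of rational homogeneous varieties}, arXiv:2212.03439.

\bibitem{M} D. Mumford, {\em Varieties defined by quadratic equations}, in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{MOS} R. Mu\~noz, G. Occhetta, L. E. Sol\'a Conde, {\em Maximal disjoint Schubert cycles in rational homogeneous varieties}, arXiv:2211.08216.

\bibitem{PT} I. Penkov, A. S. Tikhomirov, {\em On the Barth--Van de Ven--Tyurin--Sato theorem}, Sb. Math. 206 (2015), 814--848.

\bibitem{Pe} N. Perrin, {\em Small codimension subvarieties in homogeneous spaces}, arXiv:1005.0468.

\bibitem{Sa} E. Sato, {\em On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties}, J. Math. Kyoto Univ. 17 (1977), 127--150.

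\bibitem{T} A. N. Tyurin, {\em Finite dimensional vector bundles over infinite varieties}, Math. USSR Izv. 10 (1976), 1187--1204.

\end{thebibliography}

\end{document}
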